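\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Relative numbers of ends and Hamming graphs:\\ a short proof of a theorem of Genevois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois has shown that the relative number of ends $e(G,H)$ and the number of coends $\tilde{e}(G,H)$ of a subgroup $H$ in a finitely generated group $G$ can be read from the actions of $G$ on quasi-median graphs. We give a short elementary proof of this theorem. The argument also determines all the possible actions of $H$ on the sectors of its hyperplane.
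\end{abstract}

\tableofcontents

\section{Introduction}

There are two classical ways to count the ends of a finitely generated group $G$ relative to a subgroup $H$. The \emph{relative number of ends} $e(G,H)$ of Houghton and Scott \cite{Hou,Sco} counts the ends of the Schreier graph of $H$. The \emph{number of coends} $\tilde{e}(G,H)$, see \cite{KR,Bow,Geo}, is defined inside a Cayley graph of $G$. Let $H^{+L}$ be the $L$-neighbourhood of $H$, and let $\mathscr{D}_L$ be the set of the \emph{deep} components of $G\setminus H^{+L}$, i.e.\ those that lie in no neighbourhood of $H$. With the convention of \cite{Gen26},
$$\tilde{e}(G,H):= \begin{cases} \sup_L |\mathscr{D}_L| \in \mathbb{N}\cup\{\omega\} & \text{if every $\mathscr{D}_L$ is finite,}\\ \omega+1 & \text{otherwise.}\end{cases}$$

By work of Sageev \cite{Sag}, Gerasimov \cite{Ger}, and Niblo and Roller \cite{NR}, the inequality $e(G,H)\geq 2$ is detected by actions on median graphs. Recently, Genevois showed that the values of both invariants are detected by actions on quasi-median graphs, where a hyperplane may cut the graph into more than two \emph{sectors}. The purpose of this article is to give a short proof of his result \cite[Theorem~1.1]{Gen26}.

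\begin{thm}\label{thm:Main}
Let $H$ be a subgroup of a finitely generated group $G$, let $p\in\mathbb{N}$, and let $q\in\mathbb{N}_{\geq 2}\cup\{\omega\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $e(G,H)\geq p$ and $\tilde{e}(G,H)\geq q$, the latter inequality being strict if $q=\omega$;
\item[(ii)] there is an $H$-monohyp action of $G$ on a quasi-median graph in which a hyperplane with stabiliser $H$ delimits at least $q$ sectors, forming at least $p$ $H$-orbits;
\item[(iii)] there is such an action on a Hamming graph.
\end{itemize}
\end{thm}

\begin{definition}[\cite{Gen26}]
An action of $G$ on a quasi-median graph is \emph{convex-minimal} if it preserves no non-empty proper convex subgraph. It is \emph{$H$-monohyp} if, in addition, its orbits are unbounded, it is transitive on hyperplanes, and $H$ is the stabiliser of some hyperplane.
\end{definition}

The proviso about $q=\omega$ is absent from the statement in \cite{Gen26}, but it is used in the proof there, which starts from an $L$ such that $|\mathscr{D}_L|\geq q$. Without it the statement is false (Example~\ref{ex:Free}). The non-strict inequality $\tilde{e}(G,H)\geq\omega$ is characterised in Corollary~\ref{cor:Omega}.

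We obtain Theorem~\ref{thm:Main} by counting points and orbits in the following more precise statement, where $\mathscr{S}(J)$ denotes the set of the sectors delimited by a hyperplane~$J$.

\begin{thm}\label{thm:Sets}
Let $H$ be a subgroup of a finitely generated group $G$, and let $K$ be an $H$-set with at least two elements. The following are equivalent:
\begin{itemize}
\item[(i)] for some $L\geq 0$, there is an $H$-equivariant surjection $\mathscr{D}_L\to K$;
\item[(ii)] there is an $H$-monohyp action of $G$ on a quasi-median graph with a hyperplane $J$ such that $\mathrm{stab}(J)=H$ and $\mathscr{S}(J)\cong K$ as $H$-sets;
\item[(iii)] there is such an action on a Hamming graph.
\end{itemize}
\end{thm}

\paragraph{About the proof.} Starting from an action, we pull the sectors back to $G$ along an orbit map, as in \cite{Sag,Gen26}. The difficulty is to show that \emph{every} sector receives a deep component. In \cite[Sections~3--5]{Gen26}, this is done by building two auxiliary median graphs (of polytopes and of prisms), transferring convex-minimality to the second one, collapsing hyperplanes, and applying a fixed-point theorem. We use a single projection instead. If a sector $S$ receives no deep component, then some vertex lies in only finitely many translates of $S$. We choose a vertex lying in as few of them as possible, and project it to a sector $T$ that does receive a deep component. This forces $T$ into a translate of $S$, which is too thin to contain it. Related results for median graphs and algebras can be found in \cite{Ger,Fio}.

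In the other direction, \cite[Sections~6--7]{Gen26} develops a quasi-cubulation of spaces with partitions, checks a local-to-global criterion, and extracts a convex-minimal subgraph. We write down a Hamming graph directly: its vertices are the $H$-equivariant maps $G\to K$ that agree with a fixed one outside finitely many cosets of $H$. This action is already convex-minimal, and its hyperplane-stabilisers are the right ones. The construction adapts known ideas. When $K$ consists of two fixed points, it is the cube of Niblo and Roller \cite{NR} (see also \cite{Cor}), and almost equality classes of maps are a central tool in \cite{DD}. Our proof that orbits are unbounded combines the Hilbert space point of view of \cite{NR} with the classical circumcentre argument \cite[Chapter~II.2]{BH}. In both directions, we reprove what we need of the observation \cite[Proposition~4.2]{Gen26} that an action is convex-minimal exactly when every orbit meets every sector.

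The only result used without proof is Theorem~\ref{thm:QM}, which gathers the basic properties of hyperplanes.

\paragraph{Organisation of the article.} Section~\ref{section:Prel} contains definitions and standard facts. The two directions of Theorem~\ref{thm:Sets} are proved in Sections~\ref{section:FromQM} and~\ref{section:FromSep}, and Theorem~\ref{thm:Main} is deduced in Section~\ref{section:Proof}.

\section{Preliminaries}\label{section:Prel}

\subsection{Quasi-median graphs}

A connected graph is \emph{quasi-median} if it has no induced $K_{2,3}$, no induced $K_4^-$ (two triangles sharing an edge), and if the following holds for all vertices $o$ and $x\neq y$ with $d(o,x)=d(o,y)=n$: whenever $x$ and $y$ are adjacent, or are non-adjacent and have a common neighbour at distance $n+1$ from $o$, they have a common neighbour $w$ at distance $n-1$ from $o$.

We identify induced subgraphs with their vertex-sets. A subgraph $Y$ is \emph{convex} if it contains every geodesic between two of its vertices. It is \emph{gated} if every vertex $x$ has a \emph{gate} in $Y$, i.e.\ a vertex $y\in Y$ that lies on a geodesic from $x$ to $t$ for every $t\in Y$.

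\paragraph{Hyperplanes.} Declare two edges related if they lie in a common $3$-cycle or are opposite in a $4$-cycle. The classes of the equivalence relation so generated are the \emph{hyperplanes}. The \emph{sectors} delimited by a hyperplane $J$ are the components left after deleting the edges of $J$, and $J$ \emph{separates} two vertices if they lie in distinct sectors. Only finitely many hyperplanes separate two given vertices, since each of them has an edge on a given path between these vertices.

\begin{thm}[{\cite[Propositions~2.15 and~2.30]{QM}}]\label{thm:QM}
In a quasi-median graph, every hyperplane delimits at least two sectors, sectors are gated, and a geodesic contains at most one edge from each hyperplane.
\end{thm}

In particular, \emph{the complement of a sector is convex}: a path that enters a sector and then leaves it uses two edges of the same hyperplane.

\paragraph{Hamming graphs.} Fix sets $K_i$, $i\in I$, each with at least two elements, and a point $f\in\prod_i K_i$. The associated \emph{Hamming graph} has as vertices the points of $\prod_i K_i$ that differ from $f$ in finitely many coordinates, two of them being adjacent when they differ in exactly one. The distance between two vertices is the number of coordinates in which they differ.

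\begin{lemma}\label{lem:Hamming}
A Hamming graph is quasi-median. Its hyperplanes are the sets $J_i$, $i\in I$, where $J_i$ consists of the edges changing the $i$th coordinate. The sectors delimited by $J_i$ are the sets $\{x\mid x_i=k\}$, $k\in K_i$.
\end{lemma}

\begin{proof}
Two distinct non-adjacent vertices have at most two common neighbours, and these are not adjacent. This excludes $K_{2,3}$ and $K_4^-$. Given $o,x,y$ as in the definition, the vertex $w$ is obtained from $x$ by setting $w_i:=o_i$ in the one or two coordinates where $x$ and $y$ differ.

A $3$-cycle changes a single coordinate, and a $4$-cycle changes either a single coordinate or two coordinates alternately. So every hyperplane lies in some $J_i$. Conversely, write our graph as the product of the complete graph on $K_i$ with a connected graph $Y$. The edges of $K_i\times\{y\}$ are equivalent through $3$-cycles, and $e\times\{y\}$ is opposite to $e\times\{y'\}$ in a $4$-cycle whenever $e$ is an edge of $K_i$ and $y,y'$ are adjacent. So $J_i$ is a hyperplane, and its sectors are the $\{k\}\times Y$.
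\end{proof}

\subsection{Relative numbers of ends}

From now on, $G$ is a group with a finite symmetric generating set $\Sigma$, and $H$ is a subgroup. We identify $G$ with its Cayley graph, whose edges join $g$ to $gs$ for $s\in\Sigma$, so that left multiplications are isometries. In particular, $H$ acts on each $\mathscr{D}_L$. A subset of $G$ is \emph{$H$-finite} if it meets only finitely many cosets $Hg$, or equivalently if it lies in some $H^{+R}=H\cdot B(1,R)$. Otherwise, it is \emph{$H$-infinite}. Thus, the deep components are the $H$-infinite ones.

The \emph{Schreier graph} $\mathrm{Sch}$ has the cosets $Hg$ as vertices, with $Hg$ joined to $Hgs$ for $s\in\Sigma$. If $B_L$ denotes its ball of radius $L$ centred at $H$, then $e(G,H)$ is the supremum over $L$ of the number of infinite components of $\mathrm{Sch}\setminus B_L$. The next lemma is standard; compare with \cite[Section~2.2]{Gen26}.

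\begin{lemma}\label{lem:Deep}
The following hold.
\begin{itemize}
\item[(a)] For every $L$, the members of $\mathscr{D}_L$ cover $G$ except for an $H$-finite subset.
\item[(b)] $e(G,H)$ is the supremum over $L$ of the number of $H$-orbits in $\mathscr{D}_L$.
\item[(c)] For $M\geq L$, inclusion induces an $H$-equivariant surjection $\mathscr{D}_M\to\mathscr{D}_L$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $g\mapsto Hg$, paths in $G$ project to paths in $\mathrm{Sch}$, and a path in $\mathrm{Sch}$ can be lifted starting from any preimage of its first vertex. Hence $H^{+L}$ is the preimage of $B_L$, and each component of $G\setminus H^{+L}$ projects onto a component of $\mathrm{Sch}\setminus B_L$. Two components have the same image exactly when they are $H$-translates, and a component is deep exactly when its image is infinite. This gives (b).

As $\mathrm{Sch}$ is connected and locally finite, $\mathrm{Sch}\setminus B_L$ has finitely many components. So the union of $B_L$ with the finite ones is finite, which gives (a). Finally, each member of $\mathscr{D}_M$ lies in a unique member of $\mathscr{D}_L$; and each member of $\mathscr{D}_L$, being $H$-infinite, meets a member of $\mathscr{D}_M$ by (a). This gives (c).
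\end{proof}

\section{From quasi-median graphs}\label{section:FromQM}

In this section, we pass from actions to deep components. Transitivity on hyperplanes is not needed here.

\begin{thm}\label{thm:FromQM}
Let $G$ act convex-minimally on a quasi-median graph $X$, and let $J$ be a hyperplane whose stabiliser $H$ has infinite index. Then, for some $L\geq 0$, there is an $H$-equivariant surjection $\mathscr{D}_L\to\mathscr{S}(J)$.
\end{thm}

\begin{proof}
Fix a vertex $o$, and let $f:G\to\mathscr{S}(J)$ send $g$ to the sector containing $go$. This map is $H$-equivariant. If $f(g)\neq f(gs)$ with $s\in\Sigma$, then $g^{-1}J$ is one of the finitely many hyperplanes separating $o$ from $so$. Since $g^{-1}J$ determines $Hg$, all such $g$ lie in some $H^{+L}$. So $f$ is constant on each component of $G\setminus H^{+L}$, and it induces an $H$-equivariant map $\bar{f}:\mathscr{D}_L\to\mathscr{S}(J)$.

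Suppose that some $S\in\mathscr{S}(J)$ is not in the image of $\bar{f}$. By Lemma~\ref{lem:Deep}(a), there is an $R\geq 0$ such that
\begin{equation}\label{eq:Thin}
\{g\in G\mid go\in S\}\subset H^{+R}.
\end{equation}
Because $H$ has infinite index, the same lemma provides some $D\in\mathscr{D}_L$. The sector $T:=\bar{f}(D)$ is disjoint from $S$.

\begin{claim}\label{claim:Gate}
Some translate $aS$, $a\in G$, contains $T$.
\end{claim}

Let $n(x)\in\mathbb{N}\cup\{\infty\}$ be the number of translates of $S$ that contain a vertex $x$. This is a $G$-invariant function, and $n(o)$ is finite. Indeed, if $o\in g^{-1}S$, then \eqref{eq:Thin} leaves finitely many possibilities for the hyperplane $g^{-1}J$, and each of them delimits only one sector containing $o$. Moreover, $n$ does not vanish: its zero set $\bigcap_{g\in G}(X\setminus gS)$ is convex, $G$-invariant and proper, hence empty.

Choose a vertex $x$ minimising $n$. As $n(x)\geq 1$, we may translate $x$ so that $x\in S$. Let $y$ be the gate of $x$ in $T$. The sector $S$ contains $x$ but not $y$, while $n(x)$ is finite and $n(x)\leq n(y)$. So some translate $aS$ contains $y$ but not $x$. For every $t\in T$, there is a geodesic from $x$ to $t$ through $y$, and the convexity of $X\setminus aS$ forces $t\in aS$. This proves Claim~\ref{claim:Gate}.

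Now $D\cdot o\subset T\subset aS$, so $a^{-1}D\subset H^{+R}$ by \eqref{eq:Thin}. But $D$ contains a ball of any given radius $r\geq R$, namely $B(g,r)$ for $g\in D$ with $d(g,H)>L+r$. Therefore $H^{+R}$ also contains a ball of radius $r$. Translating by an element of $H$, we can move its centre into $B(1,R)$, whence $B(1,r-R)\subset H^{+R}$. As $r$ is arbitrary, $G=H^{+R}$. This contradicts the assumption that $H$ has infinite index.
\end{proof}

\section{From coarsely separating subgroups}\label{section:FromSep}

We now pass from deep components to actions.

\begin{thm}\label{thm:FromSep}
Let $K$ be an $H$-set with at least two elements and $c:\mathscr{D}_L\to K$ an $H$-equivariant surjection. Then there is an $H$-monohyp action of $G$ on a Hamming graph with a hyperplane $J$ such that $\mathrm{stab}(J)=H$ and $\mathscr{S}(J)\cong K$ as $H$-sets.
\end{thm}

\begin{proof}
Call \emph{colouring} a map $\varphi:G\to K$ such that $\varphi(hx)=h\varphi(x)$ for all $h\in H$ and $x\in G$. A colouring is determined by its values on a set of representatives of the cosets $Hx$, and these values can be chosen freely. So the colourings form a product of copies of $K$, with one coordinate for each coset. The group $G$ acts on them by
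$$(g\varphi)(x):=\varphi(xg),$$
preserving the number of cosets on which two colourings differ.

Fix a colouring $f$ that is constant equal to $c(D)$ on every $D\in\mathscr{D}_L$. It exists because $c$ is equivariant and the union of the deep components is a union of cosets. Let $X$ be the Hamming graph of the colourings that differ from $f$ on finitely many cosets. Since $c$ is surjective,
\begin{equation}\label{eq:Onto}
\varphi^{-1}(k) \text{ is $H$-infinite for all $\varphi\in X$ and $k\in K$.}
\end{equation}
For $s\in\Sigma$, we have $f(xs)=f(x)$ whenever $x$ lies in a member of $\mathscr{D}_L$ and outside $H^{+(L+1)}$. So $sf\in X$ by Lemma~\ref{lem:Deep}(a). It follows that $G$ preserves $X$ and acts on it by automorphisms.

By Lemma~\ref{lem:Hamming}, $X$ has one hyperplane $J_{Hx}$ for each coset $Hx$, with sectors
$$S(x,k):=\{\varphi\in X\mid\varphi(x)=k\},\quad k\in K.$$
We have $gJ_{Hx}=J_{Hxg^{-1}}$ and $gS(x,k)=S(xg^{-1},k)$. Thus $G$ is transitive on hyperplanes, and the stabiliser of $J:=J_H$ is $H$. Moreover, $hS(1,k)=S(h^{-1},k)=S(1,hk)$ for $h\in H$, so $\mathscr{S}(J)\cong K$. Two properties remain to be checked.

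\begin{claim}\label{claim:Min}
The action is convex-minimal.
\end{claim}

Let $Y$ be a $G$-invariant convex subgraph, let $\varphi\in Y$, and let $\psi$ be a neighbour of $\varphi$, differing from it on $Hx$. By \eqref{eq:Onto}, there is some $g\in G$ with $(g\varphi)(x)=\varphi(xg)=\psi(x)$. Then $\psi$ lies on a geodesic from $\varphi$ to $g\varphi$, so $\psi\in Y$. As $X$ is connected, $Y=X$. This proves Claim~\ref{claim:Min}.

\begin{claim}\label{claim:Unbounded}
The orbit $G\cdot f$, and hence every orbit, is unbounded.
\end{claim}

Fix $k\in K$ and consider the $G$-orbit of sectors $\Omega:=\{S(x,k)\mid x\in G\}$. For $\varphi\in X$, let $\chi_\varphi:\Omega\to\{0,1\}$ be the indicator function of the sectors containing $\varphi$. Then $g\chi_\varphi=\chi_{g\varphi}$ for the permutation action of $G$ on $\mathbb{R}^\Omega$, and $\chi_\varphi,\chi_\psi$ differ in at most $2d(\varphi,\psi)$ places. So $G$ preserves the affine space $E$ of the functions $\Omega\to\mathbb{R}$ that differ from $\chi_f$ in finitely many places, as well as the Euclidean distance $\|u-v\|$ on $E$. If $G\cdot f$ is bounded, then
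$$\rho(u):=\sup_{g\in G}\|u-\chi_{gf}\|^2$$
defines a $G$-invariant function $E\to[0,\infty)$.

Elements $x$ from distinct cosets give distinct sectors $S(x,k)$. Hence, by \eqref{eq:Onto} and because $|K|\geq 2$, the function $\chi_f$ takes each of the values $0$ and $1$ infinitely often. Consequently, every $u\in E$ takes both values. Since $G$ is transitive on $\Omega$, some $G$-translate $v$ of $u$ satisfies $\|u-v\|\geq 1$. The parallelogram identity
$$\left\|\tfrac{u+v}{2}-w\right\|^2=\tfrac12\|u-w\|^2+\tfrac12\|v-w\|^2-\tfrac14\|u-v\|^2,$$
applied to each $w=\chi_{gf}$, gives $\rho\left(\frac{u+v}{2}\right)\leq\rho(u)-\frac14$. Iterating, we reach a negative value of $\rho$, which is absurd. This proves Claim~\ref{claim:Unbounded} and the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main} and its consequences}\label{section:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sets}]
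Theorem~\ref{thm:FromSep} gives (i)$\Rightarrow$(iii), and Lemma~\ref{lem:Hamming} gives (iii)$\Rightarrow$(ii). Under (ii), the graph is unbounded, so it has infinitely many hyperplanes by Theorem~\ref{thm:QM}. They form a single orbit, so $H$ has infinite index, and Theorem~\ref{thm:FromQM} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The source of an equivariant surjection has at least as many points and orbits as its target. So, by Lemma~\ref{lem:Deep}(b) and (c), assertion (i) holds if and only if some $\mathscr{D}_L$ has at least $q$ elements and at least $p$ $H$-orbits. Thus (i)$\Rightarrow$(iii) follows from Theorem~\ref{thm:Sets} with $K=\mathscr{D}_L$, and (ii)$\Rightarrow$(i) follows from Theorem~\ref{thm:Sets} with $K=\mathscr{S}(J)$, where $J$ is the given hyperplane. Finally, (iii)$\Rightarrow$(ii) holds by Lemma~\ref{lem:Hamming}.
\end{proof}

Applying Theorem~\ref{thm:Main} first to all finite $q$ and then to $q=\omega$, we can tell apart the two infinite values of the number of coends.

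\begin{cor}\label{cor:Omega}
Consider the $H$-monohyp actions of $G$ on quasi-median graphs, or only those on Hamming graphs. Then $\tilde{e}(G,H)\geq\omega$ if and only if, for every integer $q$, one of them has a hyperplane delimiting at least $q$ sectors. And $\tilde{e}(G,H)=\omega+1$ if and only if one of them has a hyperplane delimiting infinitely many sectors. \qed
\end{cor}

These two conditions are not equivalent, which is why Theorem~\ref{thm:Main} requires a strict inequality when $q=\omega$.

\begin{ex}\label{ex:Free}
Let $G$ be free of rank two, with its standard generators, and let $H=\{1\}$. Then $|\mathscr{D}_L|=4\cdot 3^L$, so $\tilde{e}(G,H)=\omega$. By Theorem~\ref{thm:Sets}, in every $H$-monohyp action of $G$, each hyperplane delimits only finitely many sectors.
\end{ex}

\end{document}
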